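\documentclass[leqno,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,a4wide}

\newtheorem{Thm}{Theorem}[section]
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Lem}[Thm]{Lemma}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Exm}[Thm]{Example}

\DeclareMathOperator{\Pol}{Pol}
\DeclareMathOperator{\Perm}{Perm}
\DeclareMathOperator{\St}{St}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\bM}{\mathbf M}
\newcommand{\bN}{\mathbf N}
\newcommand{\cst}{\mathrm c}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\sset}{\subseteq}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\title{Closed classes of weights for multiple-output operations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
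By a theorem of Je\v r\'abek, closed classes of operations $B^n\to B^m$ are dual to closed classes of weights valued in
partially ordered monoids. For reversible gates with ancillas on a finite set~$B$, he left the description of the closed
classes of weights as an open problem. We show that they are the master proto-coclones closed under one more operation,
which sums the diagram of a single weight over countably many variables and inverts the diagonal values. Sums over
finitely many variables are insufficient whenever $|B|\ge4$, although they suffice for $|B|\le2$. We also determine the
closed classes of weights dual to total operations and to permutations on an arbitrary base set, which was previously
done for countable sets only.
\end{abstract}

\section{Introduction}

A Galois connection between operations and invariants is fully understood once the closed classes on both sides have an
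intrinsic description. The model result is due to Geiger~\cite{geig} and Bodnarchuk, Kaluzhnin, Kotov, and
Romov~\cite{bkkr}: on a finite set, the closed sets of operations are the clones, and the closed sets of relations are
those closed under primitive positive definitions. For infinite sets, P\"oschel~\cite{posch} described the closed sets of
relations using \emph{general superposition}, which quantifies arbitrarily many variables at once.

Je\v r\'abek~\cite{jer} extended the duality to operations with several outputs. His invariants are \emph{weights}
$w\colon B^k\to\bM$ with values in partially ordered monoids, and the role of existential quantification is played by
summation in a semiring. For partial multi-valued functions, he determined the closed classes on both sides. In the cases
that motivated his theory, two gaps remained on the side of weights.

The first concerns total operations and permutations. Here closure under sums over one variable characterizes the closed
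classes when $B$ is countable, but not in general \cite[Cor.~5.13, Exm.~5.14, Thm.~5.18]{jer}.

The second concerns the \emph{reversible gate classes} of Aaronson, Grier, and Schaeffer~\cite{ags}, that is, classes of
permutations closed under the use of ancilla inputs. On a finite set, they are exactly the classes defined by
\emph{master weights} \cite[Thm.~5.23]{jer}. Problem~5.25 of~\cite{jer} asks for transparent closure conditions
describing the Galois-closed classes of master weights. Remark~5.24 there gives a necessary condition, closure under
sums over finitely many variables, and leaves its sufficiency undecided. Gate classes on larger alphabets have been
studied by Gu~\cite{gu} and Boykett~\cite{boy}, among others, but as far as we know, neither gap has been closed.

In this paper we close both. Our main result, Theorem~\ref{thm:master}, solves the problem on master weights: besides
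the basic conditions from~\cite{jer}, we need only one explicit operation on a single weight, a sum over countably many
variables. Theorem~\ref{thm:counter} shows that finitely many variables do not suffice on any finite set with at least
four elements, and Theorem~\ref{thm:bool} shows that they do in the Boolean case. Theorem~\ref{thm:total} removes the
countability assumption from the dualities for total operations and permutations.

Several ideas are borrowed. Infinite sums are a weighted form of P\"oschel's general superposition. The main difficulty
in Theorem~\ref{thm:master} is to reduce a class of weights to one weight; for this we combine the lexicographic order
with Higman's lemma~\cite{hig}, as Aichinger, Mayr, and McKenzie~\cite{amm} did for clones with an edge operation. No
such operation is available here, and we substitute an analysis of the monoid of two-row matrices, including a rank-one
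argument like that of Bulatov and Grohe~\cite{bg}. The counterexample is a parity obstruction in the spirit of Cai,
F\"urer, and Immerman~\cite{cfi}.

The paper is arranged as follows. Section~\ref{sec:exm} illustrates the difficulties, and Section~\ref{sec:prelim} fixes
the notation. We treat total operations and permutations in Section~\ref{sec:total}, master weights in
Section~\ref{sec:master}, and finite sums in Section~\ref{sec:finite}. Section~\ref{sec:concl} concludes.

\section{Initial examples}\label{sec:exm}

For now, let $w\colon B^k\to\bM$ take values in a commutative monoid. A permutation of~$B^n$ preserves~$w$ if applying it
to the rows of a $k\times n$ matrix never changes the product of the weights of the columns. We call $w$ a master weight
if its diagonal values $w(c,\dots,c)$ are invertible. Ancillas contribute constant columns, which can then be cancelled.

\begin{Exm}
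On $B=\{0,1\}$, the master weight $w(x,y)=(-1)^{x+y}\in\C$ has $\sum_yw(x,y)=0$. Thus a sum of a master weight need not
be a master weight, and forcing its diagonal values to be invertible may destroy information. It will matter at which
stage we invert them.
\end{Exm}

\begin{Exm}\label{exm:cube}
For $\Psi\colon\F_2^n\to\F_2$, let $\partial_i\Psi(z)=\Psi(z)+\Psi(z+e_i)$ and $\partial=\sum_i\partial_i$. Since
$\partial^2=0$, the equation $\Psi=\partial\Psi$ has only the zero solution. Yet it is easy to satisfy at any few points
of a large cube, by adjusting $\Psi$ at a neighbour of each. A sum over $l$ variables inspects only $l$ points, and
ancillas make the cube as large as we please. Section~\ref{sec:finite} turns this into a counterexample.
\end{Exm}

\begin{Exm}
The classes of Boolean permutations preserving the Hamming weight modulo~$2^j$ form a strictly decreasing chain, so
reversible gate classes do not satisfy the descending chain condition. Still, the intersection is defined by one weight,
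with values in~$\Z$. We will see that weights of bounded arity always suffice.
\end{Exm}

\section{Preliminaries}\label{sec:prelim}

\subsection{Matrices and weights}

The base set $B$ is nonempty, and $k\in\omega$ is identified with $\{0,\dots,k-1\}$. A \emph{matrix} of width~$n$ over a
set~$X$ is a map $a\colon X\to B^n$. Its rows are the $a(x)$, and its columns are $a_0,\dots,a_{n-1}\in B^X$. We write
$(a,b)$ for two matrices placed side by side, and $(a;b)$ for one on top of the other. The \emph{pullback} of~$a$ along
$\rho\colon X'\to X$ is $a\circ\rho$. A word $c\in B^m$ also denotes the \emph{constant} matrix with all rows equal
to~$c$. Every map $B^n\to B^m$ is a matrix over~$B^n$; the identity map, viewed in this way, is denoted~$U$.

A \emph{weight} of arity~$X$ is a map $w\colon B^X\to\bM$ into a partially ordered monoid (pomonoid). It is
\emph{finitary} if $X$ is finite, in which case we identify $X$ with a number. We put $w(a)=w(a_0)\cdots w(a_{n-1})$. A
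\emph{partial multi-valued function (pmf)} is a relation $f\sset B^n\times B^m$. It \emph{preserves}~$w$ if
$w(a)\le w(b)$ whenever $(a(x),b(x))\in f$ for all $x\in X$. The pmf preserving every weight in a class~$D$ form
$\Pol(D)$, and the permutations among them form $\Perm(D)$. All Galois connections below have only finitary weights on
the dual side; infinitary weights are intermediate objects.

The closure conditions of \cite[Def.~4.8]{jer} are:
\begin{itemize}
\item[(A)] passing from $w\colon B^X\to\bM$ to $y\mapsto w(y\circ\rho)$, $y\in B^{X'}$, for any $\rho\colon X\to X'$;
\item[(B)] composing with a homomorphism of pomonoids;
\item[(C)] combining any set of weights $B^X\to\bM_\alpha$ into one weight $B^X\to\prod_\alpha\bM_\alpha$;
\item[(D)] restricting the target to a submonoid that contains all values.
\end{itemize}
Let $\gen D$ be the closure of~$D$ under (A)--(D), with arbitrary sets allowed as arities. For matrices $a,b$ over~$X$,
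write $a\le_Db$ if $w(a\circ\rho)\le w(b\circ\rho)$ for all $w\in D$ and all maps $\rho$ from the arity of~$w$ to~$X$.
Equivalently, the pmf $\{(a(x),b(x)):x\in X\}$ is in $\Pol(D)$. The next lemma is essentially the proof of
\cite[Thm.~4.13]{jer}.

\begin{Lem}\label{lem:gen}
For every $X$, there is $w_X\in\gen D$ of arity~$X$ such that $w_X(a)\le w_X(b)$ iff $a\le_Db$. A weight $v$ of
arity~$X$ is in~$\gen D$ iff $a\le_Db$ implies $v(a)\le v(b)$.
\end{Lem}
\begin{proof}
The last property holds for members of~$D$, and is inherited under (A)--(D). For each pair $a\not\le_Db$, choose a
witnessing weight, made $X$-ary by~(A). Combine these by~(C), and restrict the target to the submonoid generated by the
values. This gives~$w_X$. If $v$ has the stated property, then $w_X(a)\mapsto v(a)$ is a well-defined homomorphism, so
$v\in\gen D$ by~(B).
\end{proof}

\subsection{Permutation weights and master weights}

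A \emph{permutation weight} has values in a commutative monoid ordered by equality. When working with such weights, we
form $\gen D$ within them, and write $\sim_D$ for~$\le_D$; Lemma~\ref{lem:gen} remains valid. Every permutation preserves
the Kronecker weight $\delta\colon B^2\to(\{0,1\},\cdot)$ and the weight $\cst_1\colon B^0\to(\Z,+)$ with value~$1$. A pmf
preserves $\delta$ iff it is a partial injection, and it preserves $\cst_1$ iff $n=m$. In particular:
\begin{equation}\label{eq:onto}
\parbox{0.85\textwidth}{If $B$ is finite, $\delta\in\gen D$, the matrices $a\sim_Db$ have width~$n$, and $a$ maps
onto~$B^n$, then $a(x)\mapsto b(x)$ is a permutation in $\Perm(D)$.}
\end{equation}

A \emph{master weight} is a finitary permutation weight whose values on constant columns (its \emph{diagonal values}) are
invertible. For any finitary permutation weight~$w$, let $\widehat w$ be the master weight obtained by passing to the
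monoid of fractions in which the diagonal values are inverted. Thus
\[\widehat w(a)=\widehat w(b)\quad\text{iff}\quad w(a,c)=w(b,c)\text{ for some constant }c.\]
A \emph{master proto-coclone} is a class of master weights that contains $\delta$ and~$\cst_1$, and is closed under
(A)--(D) relative to the class of master weights. A class $D$ of master weights is \emph{Galois-closed} if it contains
every master weight preserved by $\Perm(D)$. Such a class is clearly a master proto-coclone.

\begin{Lem}\label{lem:canon}
Let $D$ be a master proto-coclone.
\begin{enumerate}
\item For each finite~$X$, there is $w_X\colon B^X\to\bN_X$ in~$D$ such that $w_X(a)=w_X(b)$ iff $a\sim_Db$, and $\bN_X$
is generated by the values of~$w_X$ and the inverses of its diagonal values.
\item A master weight is in~$D$ iff it is constant on $\sim_D$-classes.
\item Suppose that whenever $a\sim_Db$ over a finite nonempty set, $f\circ(a,c)=(b,c)$ for some $f\in\Perm(D)$ and
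constant~$c$. Then $D$ is Galois-closed.
\end{enumerate}
\end{Lem}
\begin{proof}
For (i), use the product from Lemma~\ref{lem:gen}, keeping the inverses of the diagonal values in the target. If a master
weight $v$ is constant on $\sim_D$-classes, then $w_X(a)w_X(c)^{-1}\mapsto v(a)v(c)^{-1}$, for $c$ constant, is a
well-defined homomorphism. This gives~(ii). In~(iii), a master weight preserved by $\Perm(D)$ satisfies $v(a,c)=v(b,c)$,
hence $v(a)=v(b)$, and (ii) applies. (Over $X=\varnothing$, $a\sim_Db$ implies $a=b$ because of~$\cst_1$.)
\end{proof}

\section{Total and permutation coclones}\label{sec:total}

In this section $B$ is arbitrary. A \emph{continuous $\lor$-semiring} is a pomonoid that is a complete lattice, and whose
multiplication distributes over all joins; sums in it are joins. Continuous $\land$-semirings are defined dually. A
\emph{continuous idempotent commutative semiring} is a commutative continuous $\lor$-semiring, regarded as ordered by
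equality when it is the target of a weight.

If $w$ has arity $X\sqcup J$ and values in one of these structures, put
\[w^{+J}(x)=\sum_{y\in B^J}w(x;y),\qquad x\in B^X.\]
By distributivity, for every matrix $a$ of width~$n$,
\begin{equation}\label{eq:sum}
w^{+J}(a)=\sum_{a'\colon J\to B^n}w(a;a').
\end{equation}
When $B$ and $J$ are finite, the definition and \eqref{eq:sum} make sense in every commutative semiring.

\begin{Def}
Let $\exists D$ be the class of all $w^{+J}$ such that $w\in\gen D$ has values in a continuous $\lor$-semiring. Define
$\forall D$ in the same way using continuous $\land$-semirings. For a class $D$ of permutation weights, define $\Sigma D$
using continuous idempotent commutative semirings.
\end{Def}

\begin{Lem}\label{lem:game}
Let $a,b$ be matrices over~$X$, and let $a',b'$ range over matrices of the same respective widths over arbitrary sets~$J$.
\begin{enumerate}
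\item $a\le_{\exists D}b$ iff for every $a'$ there is $b'$ such that $(a;a')\le_D(b;b')$.
\item $a\le_{\forall D}b$ iff for every $b'$ there is $a'$ such that $(a;a')\le_D(b;b')$.
\item For permutation weights, $a\sim_{\Sigma D}b$ iff both right-hand sides hold.
\end{enumerate}
\end{Lem}
\begin{proof}
Assume the right-hand side of~(i), and let $w\in\gen D$. By Lemma~\ref{lem:gen}, every summand of $w^{+J}(a\circ\rho)$
in~\eqref{eq:sum} is below a summand of $w^{+J}(b\circ\rho)$. Hence $a\le_{\exists D}b$.

For the converse, take $w_{X\sqcup J}$ from Lemma~\ref{lem:gen}. The down-sets of its target form a continuous
$\lor$-semiring, the product of two down-sets being the down-set generated by their elementwise product. Let $w\in\gen D$
be $w_{X\sqcup J}$ followed by the embedding into principal down-sets. Then $w^{+J}(a)$ is the down-set generated by the
elements $w_{X\sqcup J}(a;a')$, and $w^{+J}(a)\sset w^{+J}(b)$ is the required statement.

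Part (ii) is dual. For (iii), use all subsets in place of down-sets.
\end{proof}

\begin{Thm}\label{thm:total}
Let $B$ be any nonempty set, and $D$ a class of finitary weights.
\begin{enumerate}
\item In the Galois connection with total (surjective; total and surjective) pmf, the closure of~$D$ consists of the
finitary members of $\gen{\exists D}$ ($\gen{\forall D}$; $\gen{\exists\forall D}$; respectively).
\item If $D$ consists of permutation weights and contains $\delta$ and~$\cst_1$, its closure in the Galois connection
between permutations and permutation weights consists of the finitary members of $\gen{\Sigma\Sigma D}$.
\end{enumerate}
In particular, $D$ is closed in one of these connections iff it contains the respective weights.
\end{Thm}
\begin{proof}
Let $a,b$ have widths $n,m$. By Lemma~\ref{lem:gen}, it suffices to prove that $a\le_{\exists D}b$ iff the pmf
$\{(a(x),b(x)):x\in X\}$ extends to a total $f\in\Pol(D)$, and similarly in the other cases.

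Given such an~$f$, we answer each $a'$ in Lemma~\ref{lem:game} by choosing $b'(j)$ with $(a'(j),b'(j))\in f$. If $f$ is
surjective, we can likewise answer each~$b'$. If it is both, we can do so in any number of consecutive rounds. This
proves one implication in all cases.

Conversely, if $a\le_{\exists D}b$, let $a'$ enumerate~$B^n$. The pairs of corresponding rows of $(a;a')\le_D(b;b')$ form
a total pmf in $\Pol(D)$. The surjective case is dual. If $a\le_{\exists\forall D}b$ or $a\sim_{\Sigma\Sigma D}b$, first
let $a'$ enumerate~$B^n$ and obtain~$b'$; then let $b''$ enumerate~$B^m$ and obtain~$a''$. The matrices
$(a;a';a'')\le_D(b;b';b'')$ define a total surjective pmf in $\Pol(D)$. In~(ii), it is a permutation because it preserves
$\delta$ and~$\cst_1$.
\end{proof}

The second round of summation in~(ii) cannot be dropped.

\begin{Exm}
Let $B=\R\setminus\{0\}$, and let $D$ consist of the finitary permutation weights preserved by all strictly increasing
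partial maps on~$B$. For finite~$X$, we have $a\sim_Db$ iff the columns of $a$ and~$b$ have the same multiset of order
types, since this multiset is itself given by a weight in~$D$. Every open interval of~$B$ contains a copy of~$B$, so
finite increasing partial maps extend to total increasing maps. By Lemma~\ref{lem:game}, $a\sim_Db$ implies
$a\sim_{\Sigma D}b$. Thus $D$ contains all finitary members of $\gen{\Sigma D}$.

If $f\in\Perm(D)$, one permutation of the columns matches the order types in $U$ and~$f$ on all finite sets of rows, as
there are only finitely many candidates. So $f$ permutes the variables and applies increasing bijections of~$B$ to them.
These bijections fix the unique gap of~$B$, hence $f$ preserves the number of negative entries. This weight is not
in~$D$, because $-1\sim_D1$.
\end{Exm}

\section{Master coclones}\label{sec:master}

From now on, $B$ is finite.

\begin{Def}
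Let $w\colon B^r\to\bM$ be a permutation weight. The \emph{diagram} of $y\in B^\omega$ is
$d_w(y)=(w(y\circ\rho):\rho\in\omega^r)\in\bM^{\omega^r}$. For $k\in\omega$, define a $k$-ary weight by
\[w^{[k]}(x)=\{d_w(y):y\in B^\omega,\ y|_k=x\}.\]
Its target is the powerset of~$\bM^{\omega^r}$ with elementwise multiplication.
\end{Def}

In other words, $w^{[k]}$ is the sum of $y\mapsto\{d_w(y)\}$ over the variables in $\omega\setminus k$. In particular,
$w^{[k]}\in\Sigma\{w\}$.

\begin{Thm}\label{thm:master}
For a master proto-coclone $D$ on a finite set, the following are equivalent.
\begin{enumerate}
\item $D$ is Galois-closed.
\item $\widehat{w^{[k]}}\in D$ for every $w\in D$ and $k\in\omega$.
\item Whenever $v_l\in D$, $l\in\omega$, are weights of arity $k+l$ with values in commutative semirings, the weight
$v(x)=(v_l^{+l}(x):l\in\omega)$ satisfies $\widehat v\in D$.
\end{enumerate}
If these conditions hold, $D$ is the Galois closure of a single weight.
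\end{Thm}

Condition (iii) differs from the one in \cite[Rem.~5.24]{jer} only in that all the finite sums are combined \emph{before}
the diagonal values are inverted. Its equivalence with~(i) is easy. The substance of the theorem is that (ii), which
involves one weight at a time, implies~(i). This needs a local-to-global principle, which occupies the next three
subsections.

\subsection{Systems}

A \emph{permutation clone} $G$ consists of a subgroup of the symmetric group on~$B^n$ for each~$n$; it contains the
permutations of variables and is closed under~$\times$. Matrices $a,b$ over~$X$ are \emph{$G$-equivalent} if
$g\circ(a,c)=(b,c')$ for some $g\in G$ and constants $c,c'$. This is an equivalence relation, compatible with
juxtaposition and pullbacks. Permuting columns or adding constant columns does not change the class of a matrix.

\begin{Def}
A \emph{system} on~$B$ is a relation $\equiv$ between matrices over finite nonempty sets with the following property: for
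every $k\ge2$, there is a permutation clone~$G_k$ such that $\equiv$ coincides with $G_k$-equivalence on matrices with at
most $k$~rows.

We write $a\equiv_kb$ if the restrictions of $a$ and~$b$ to every nonempty set of at most $k$ rows are
$\equiv$-equivalent. We say that $a$ \emph{absorbs} $h$ if $(a,h)\equiv a$.
\end{Def}

\begin{Thm}\label{thm:local}
For every system on a finite set~$B$, there is $k$ such that for all $n$ and~$m$:
\begin{enumerate}
\item If $h\colon B^n\to B^m$ and $(U,h)\equiv_kU$, then $(U,h)\equiv U$.
\item If $f$ is a permutation of~$B^n$ and $f\equiv_kU$, then $f\equiv U$.
\end{enumerate}
\end{Thm}

Fix a system, and assume $|B|\ge2$. When discussing matrices over~$X$, we choose any $k\ge\max\{|X|,2\}$, and call the
members of~$G_k$ \emph{gates}. The $\equiv$-classes of matrices over~$X$ form a commutative monoid~$\bM_X$.

The monoid $\bM_2$ is generated by the classes $p_{\alpha\beta}$ of the columns $(\alpha;\beta)$, and $p_{\alpha\alpha}=1$.
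For $r\in\N^{B\times B}$, put $p^r=\prod p_{\alpha\beta}^{r_{\alpha\beta}}$. The unit vectors of $\N^{B\times B}$ are
denoted $e_{\alpha\beta}$. For $x,z\in B^n$, let $r(x,z)=\sum_ie_{x_iz_i}$. Every gate~$g$ satisfies
\begin{equation}\label{eq:pair}
p^{r(gx,gz)}=p^{r(x,z)}.
\end{equation}

Relations on~$B$ are extended to~$B^n$ coordinatewise. An equivalence relation $\theta$ on~$B$ is \emph{stable} if $G_2$
preserves it. Then $r\in\N^\theta$ and $p^r=p^{r'}$ imply $r'\in\N^\theta$, so by~\eqref{eq:pair}, all gates
preserve~$\theta$. The relation $B\times B$ is stable. We fix a stable~$\theta$ that is \emph{minimal} among those
different from the equality relation~$\Delta$.

For $Y\sset X$, write $a\approx^Yb$ if $a(x)\mathrel\theta b(x)$ for all $x\in X$, and $a(x)=b(x)$ for all $x\in Y$. Write
$a\equiv^Yb$ if $g\circ(a,c)\approx^Y(b,c')$ for some gate~$g$ and constants $c,c'$. This holds iff
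$a\equiv b'\approx^Y(b,c')$ for some $b'$ and constant~$c'$, so it does not depend on our choice of~$k$. As gates
preserve~$\approx^Y$, the relation $\equiv^Y$ is an equivalence compatible with juxtaposition. Its classes form a
quotient $\bM_X^Y$ of~$\bM_X$.

There are two extreme cases. The relation $\equiv^X$ is~$\equiv$. The relation $\equiv^\varnothing$ depends only on the
matrices modulo~$\theta$, and defines a system on~$B/\theta$, witnessed by the permutation clones that the $G_k$ induce
on~$B/\theta$.

\subsection{Absorption}

Let $t\in Y\sset X$. Pulling back along the characteristic function of~$\{t\}$ gives a homomorphism $\bM_2\to\bM_X^Y$. We
keep the name $p_{\alpha\beta}$ for the image, which is the class of the column with $\beta$ in row~$t$ and $\alpha$
elsewhere. For $u\in\bM_X^Y$, let
\[\St(u)=\{r\in\N^\theta:up^r=u\}.\]

\begin{Lem}\label{lem:stab}
As $X$, $Y$, $t$, and~$u$ vary, only finitely many sets $\St(u)$ occur.
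\end{Lem}
\begin{proof}
If $Y=\{t\}$, then $\St(u)=\N^\theta$. Assume $|Y|\ge2$. Let $\Lambda\sset\theta$ be the set of pairs that occur in
members of $\St(u)$, and $L\sset\Z^\Lambda$ the group generated by $\St(u)$. The set $\St(u)$ is closed under sums, and
under differences that lie in~$\N^\theta$. Hence $\St(u)=L\cap\N^\Lambda$, and it suffices to show that only finitely
many $L$ occur for a given~$\Lambda$. Each $e_{\alpha\alpha}$ is in $\St(u)$, so we may assume $\Lambda\supsetneq\Delta$.

Every $r\in\N^\Lambda$ is coordinatewise below some $s\in\St(u)$. If $p^r=p^{r'}$ in~$\bM_2$, then $s-r+r'\in\St(u)$. Thus
\begin{equation}\label{eq:face}
r\in\N^\Lambda,\quad p^r=p^{r'}\text{ in }\bM_2\quad\Longrightarrow\quad r'\in\N^\Lambda,\quad r-r'\in L.
\end{equation}
Let $L_0\sset L$ be generated by these differences $r-r'$. It depends only on~$\Lambda$. For a homomorphism
$\lambda\colon\Z^\Lambda\to\R$, we write $\lambda(\alpha,\beta)=\lambda(e_{\alpha\beta})$.

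\medskip\noindent\emph{Claim.} Suppose that $\Lambda$ is an equivalence relation, $\lambda$ vanishes on~$L_0$, and
$\lambda(\alpha,\beta)+\lambda(\beta,\gamma)=\lambda(\alpha,\gamma)$ within each $\Lambda$-class. Then $\lambda$ vanishes
on~$L$.

\medskip
Indeed, write $\lambda(\alpha,\beta)=\eta(\beta)-\eta(\alpha)$, where $\eta\colon B\to\R$ has sum zero on each
$\Lambda$-class, and put $\eta(x)=\sum_i\eta(x_i)$. By \eqref{eq:pair} and~\eqref{eq:face}, a gate $g$ maps the
$\Lambda$-class of~$x$ bijectively onto that of~$gx$, and $\lambda(r(x,z))=\lambda(r(gx,gz))$ for $z$ in this class.
Averaging over~$z$ gives $\eta(x)=\eta(gx)$. Hence, for a fixed $x\in Y\setminus\{t\}$, the map
$a\mapsto\eta(a(t))-\eta(a(x))$ induces a homomorphism $\bM_X^Y\to(\R,+)$. Its value on~$p^r$ is $\lambda(r)$, so
$up^r=u$ implies $\lambda(r)=0$. This proves the claim.

We will find $L_1\sset L$, depending only on~$\Lambda$, such that every $\lambda$ vanishing on~$L_1$ satisfies the
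hypotheses of the claim. Then $L/L_1$ lies in the torsion subgroup of $\Z^\Lambda/L_1$, which is finite, and we are done.
Call $(\alpha,\beta)\in\theta\setminus\Delta$ an \emph{atom} if $p_{\alpha\beta}$ is not a product in~$\bM_2$ of two or
more elements $p_{\gamma\gamma'}$ with $\gamma\ne\gamma'$.

\medskip\noindent\emph{Case 1: there is an atom.} The atoms form a symmetric relation, as we may exchange the two rows.
Make two words adjacent if they differ in exactly one position, and the letters there form an atom. By~\eqref{eq:pair},
gates are automorphisms of these graphs. Connectivity on~$B$ is therefore a stable equivalence, and by minimality it
equals~$\theta$. The graph distance~$d$ is thus finite on $\theta$-classes, additive over coordinates, and preserved by
gates. We show that
\begin{equation}\label{eq:tri}
up_{\alpha\beta}p_{\beta\gamma}=up_{\alpha\gamma}\qquad\text{if }(\alpha,\beta)\in\Lambda\text{ and }
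\beta\mathrel\theta\gamma.
\end{equation}

Represent $u$ by a matrix $a$ of width~$n$, and choose $r\in\St(u)$ with $r_{\alpha\beta}>|B|^n$. Let $e$ be the matrix
consisting of the columns that represent the factors of~$p^r$. There are a gate~$g$ and constants $c,c'$ such that
$A=(a,e,c)$ satisfies $g\circ A\approx^Y(a,c')$. Put $z=A(t)$, so that $gz=(a(t),c')$.

For each of the $r_{\alpha\beta}$ columns $j$ of~$e$ representing $p_{\alpha\beta}$, let $z_j$ be $z$ with the
corresponding entry changed from $\beta$ to~$\gamma$. Write $gz_j=(x_j,y_j)$ with $x_j\in B^n$. There are $j\ne j'$ such
that $x_j=x_{j'}$. We have $d(z_j,z_{j'})=d(z_j,z)+d(z,z_{j'})$. After applying~$g$, the triangle inequality must
therefore be an equality both on the first $n$ coordinates and on the rest. This forces $x_j=a(t)$.

Replace row $t$ of~$A$ by~$z_j$. The class of the resulting matrix is $up^{r-e_{\alpha\beta}}p_{\alpha\gamma}$. Applying
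$g$ shows that this class equals $up^{r(c',y_j)}$, and by~\eqref{eq:pair},
\[p^{r(c',y_j)}=p^{r(gz,gz_j)}=p^{r(z,z_j)}=p_{\beta\gamma}.\]
Thus $up^{r-e_{\alpha\beta}}p_{\alpha\gamma}=up_{\beta\gamma}$. Multiplying by $p_{\alpha\beta}$ yields~\eqref{eq:tri}.

Taking $\gamma=\alpha$ shows that $\Lambda$ is symmetric. If $(\alpha,\beta),(\beta,\gamma)\in\Lambda$, choose
$s\in\St(u)$ above $e_{\alpha\beta}+e_{\beta\gamma}$. By~\eqref{eq:tri},
$s-e_{\alpha\beta}-e_{\beta\gamma}+e_{\alpha\gamma}\in\St(u)$. Hence $\Lambda$ is transitive, and $L$ contains
$e_{\alpha\beta}+e_{\beta\gamma}-e_{\alpha\gamma}$. Let $L_1$ be generated by $L_0$ and these elements.

\medskip\noindent\emph{Case 2: there is no atom.} We show that $L_1=L_0$ works. Let $\lambda$ vanish on~$L_0$. Put
$K(x,z)=\exp\lambda(r(x,z))$ if $x\mathrel\Lambda z$, and $K(x,z)=0$ otherwise. Then $K(x,x)=1$, the function $K$ is
multiplicative over coordinates, and it is invariant under gates by \eqref{eq:pair} and~\eqref{eq:face}. The same three
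properties hold for
\[H(x,x')=\frac{\sum_zK(x,z)K(x',z)}{\bigl(\sum_zK(x,z)^2\bigr)^{1/2}\bigl(\sum_zK(x',z)^2\bigr)^{1/2}}.\]
So $p_{\alpha\beta}\mapsto H(\alpha,\beta)$ defines a homomorphism $\bM_2\to([0,1],\cdot)$. Moreover, $H$ is positive
on~$\Lambda$, and zero outside~$\theta$.

By the Cauchy--Schwarz inequality, $H(\alpha,\beta)=1$ iff $K(\alpha,\cdot)$ and $K(\beta,\cdot)$ are proportional. This
condition defines a stable equivalence $\theta'\sset\theta$. If $\theta'=\Delta$, the maximum $\mu$ of $H$ on
$B^2\setminus\Delta$ satisfies $0<\mu<1$. A pair attaining it is an atom, because a product of two or more nondiagonal
generators has value at most~$\mu^2$. This is excluded, so $\theta'=\theta$.

Since $K(\beta,\beta)=1$, proportionality now gives $K(\alpha,\beta)>0$ and
$K(\alpha,\gamma)=K(\alpha,\beta)K(\beta,\gamma)$ whenever $\alpha\mathrel\theta\beta$. Thus $\Lambda=\theta$, and the
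hypotheses of the claim hold.
\end{proof}

\subsection{From local to global equivalence}

In this subsection, $X=B^n$ is ordered lexicographically, $t\in X$, and $Y=\{x:x\le t\}$. Square brackets denote classes
in~$\bM_X^Y$. We use Higman's lemma~\cite{hig} in the following form: every infinite sequence of words over a finite
alphabet has an infinite subsequence in which each word is a (scattered) subword of all later ones. In particular, every
infinite sequence in $\N^\theta$ has a nondecreasing infinite subsequence.

\begin{Lem}\label{lem:hig}
There is $k$, independent of $n$ and~$t$, with the following property. If $V\equiv_kU$ and
$V\approx^{Y\setminus\{t\}}(U,c)$ for a constant~$c$, then for some $r\in\N^\theta$,
\[[U]=[V]p^r=[U]p^r.\]
\end{Lem}
\begin{proof}
Otherwise, take counterexamples $n_s,t_s,V_s,c_s$ for numbers $k_s\to\infty$. Let $u_s$ and~$v_s$ be the classes of $U$
and~$V_s$ in the corresponding monoid. Write $V_s(t_s)=(b_s,y_s)$ with $b_s\in B^{n_s}$. The pairs of corresponding
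letters of $t_s$ and~$b_s$ form a word $\sigma_s\in\theta^{n_s}$. Put $q_s=r(c_s,y_s)$ and $r_s=r(t_s,b_s)+q_s$. If $u'_s$
is the class of~$U$ with row~$t_s$ replaced by~$b_s$, then $v_s=u'_sp^{q_s}$.

By Higman's lemma and Lemma~\ref{lem:stab}, we can pass to a subsequence such that for all $s<s'$:
\[\sigma_s\text{ is a subword of }\sigma_{s'},\qquad q_s\le q_{s'},\qquad\St(u_s)=\St(u_{s'}),\qquad
k_{s'}\ge|B|^{n_s}.\]
Fix an occurrence of $\sigma_s$ in~$\sigma_{s'}$. Define $\iota\colon B^{n_s}\to B^{n_{s'}}$ by placing the argument at
these positions, and the letters of $t_{s'}$ at all others. The map $\iota$ is strictly increasing, and
$\iota(t_s)=t_{s'}$.

The matrix $U\circ\iota$ is $U$ with additional constant columns, so its class is~$u_s$. In $V_{s'}\circ\iota$, the
selected positions contribute~$u'_s$, and every other position, with letter $(\alpha,\beta)$ in~$\sigma_{s'}$,
contributes~$p_{\alpha\beta}$. The remaining columns contribute~$p^{q_{s'}}$. As $\iota$ has at most $k_{s'}$ rows,
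$U\circ\iota\equiv V_{s'}\circ\iota$. Therefore
\[u_s=v_sp^{r_{s'}-r_s}\qquad(s<s').\]
In particular, $u_0p^{r_2-r_1}=v_0p^{r_2-r_0}=u_0$, so $r_2-r_1\in\St(u_0)=\St(u_1)$. Since also $u_1=v_1p^{r_2-r_1}$, the
term with $s=1$ is not a counterexample.
\end{proof}

Next, we turn absorption in $\bM_X^Y$ into absorption in~$\bM_X$. The device is the one used for Fitting's lemma.

\begin{Lem}\label{lem:fit}
If $r\in\St([U])$, then $U$ absorbs a matrix $h$ such that $[h]=p^{jr}$ for some $j\ge1$.
\end{Lem}
\begin{proof}
By the definition of~$\equiv^Y$, we have $U\equiv(\varphi,e)$, where $\varphi\colon X\to X$ fixes $Y$ pointwise,
$[e]=p^r$, and all rows of~$e$ are $\theta$-related. Choose $j\ge1$ such that $\varepsilon=\varphi^j$ is idempotent.
Pulling back along~$\varphi^i$ gives $\varphi^i\equiv(\varphi^{i+1},e\circ\varphi^i)$. Hence
\[U\equiv(\varepsilon,E),\qquad\text{where }E=(e,e\circ\varphi,\dots,e\circ\varphi^{j-1}).\]
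Put $h=E\circ\varepsilon$. Pulling back along~$\varepsilon$ gives $\varepsilon\equiv(\varepsilon,h)$, and so
$U\equiv(\varepsilon,h,E)\equiv(U,h)$. Finally, $e\circ\varphi^i\approx^Ye$ for all~$i$, which implies $[h]=p^{jr}$.
\end{proof}

\begin{Prop}\label{prop:layer}
Let $k$ be as in Lemma~\ref{lem:hig}. Suppose that $V\equiv_kU$, $V\equiv^\varnothing U$, and $V$ absorbs every matrix
absorbed by~$U$. Then $V\equiv U$.
\end{Prop}
\begin{proof}
We prove $V\equiv^YU$ by induction on~$t$. We know that $V\equiv^{Y\setminus\{t\}}U$. Adding constant columns to~$V$ and
applying a gate does not change its $\equiv$-class, so we may assume $V\approx^{Y\setminus\{t\}}(U,c)$. Take $r$ from
Lemma~\ref{lem:hig}, and $h,j$ from Lemma~\ref{lem:fit}. Since $V$ absorbs~$h$,
\[[V]=[V]p^{jr}=[U]p^{(j-1)r}=[U].\]
For the largest~$t$, we obtain $V\equiv U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:local}]
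We use induction on~$|B|$. If $|B|=1$, all matrices are constant, hence equivalent. Otherwise, choose $k\ge2$ at least as
large as the number in Lemma~\ref{lem:hig}, and the number that the induction hypothesis gives for the system
on~$B/\theta$.

Let $V$ be $(U,h)$ as in~(i), or $f$ as in~(ii). Since $V\equiv_2U$, two rows $V(x),V(x')$ are $\theta$-related iff $x,x'$
are. Thus $V$ induces a map of the same form on $(B/\theta)^n$, which satisfies the same hypothesis in the quotient
system. The induction hypothesis, pulled back to~$B^n$, gives $V\equiv^\varnothing U$.

The matrix $(U,h)$ absorbs whatever $U$ does, so (i) follows from Proposition~\ref{prop:layer}.

For~(ii), suppose that $U$ absorbs~$h$. Then $(f,h)\equiv_k(U,h)\equiv U\equiv_kf$. Pulling back along~$f^{-1}$ gives
$(U,h\circ f^{-1})\equiv_kU$, and by~(i), $(U,h\circ f^{-1})\equiv U$. Pulling back along~$f$, we see that $f$
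absorbs~$h$. Now Proposition~\ref{prop:layer} applies to~$f$.
\end{proof}

\subsection{The closed classes}

\begin{proof}[Proof of Theorem~\ref{thm:master}]
Write $\sim$ for~$\sim_D$, and let $w_k\colon B^k\to\bN_k$ be as in Lemma~\ref{lem:canon}.

(i)$\to$(ii), (iii): If a permutation $f$ preserves~$w$, it preserves every sum of~$w$ by~\eqref{eq:sum}, because
$a'\mapsto f\circ a'$ is a bijection. Preservation is also inherited under (A)--(D). Hence $\Perm(D)$ preserves the master
weights in (ii) and~(iii).

(iii)$\to$(i): Let $v_l$ be $w_{k+l}$ followed by the inclusion of $\bN_{k+l}$ in the monoid semiring $\N[\bN_{k+l}]$. If
$a\sim b$ over~$k$, there is one constant~$c$ such that $v_l^{+l}(a,c)=v_l^{+l}(b,c)$ for all~$l$. By~\eqref{eq:sum}, for
every $a'$ over any~$l$, there is $b'$ such that $((a,c);a')\sim((b,c);b')$. Let $a'$ list all words of the appropriate
length, and apply \eqref{eq:onto} and Lemma~\ref{lem:canon}(iii).

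(ii)$\to$(i): For $k\ge2$, let $G_k=\Perm(\{w_k\})$, which is a permutation clone. We claim that for matrices with at
least one and at most $k$ rows,
\begin{equation}\label{eq:rep}
a\sim b\quad\text{iff}\quad g\circ(a,c)=(b,c)\text{ for some }g\in G_k\text{ and constant }c.
\end{equation}
By repeating rows, we may assume there are exactly $k$ of them. The right-to-left implication follows by cancelling
$w_k(c)$. If $a\sim b$, then (ii) gives a constant~$c$ such that $w_k^{[k]}(a,c)=w_k^{[k]}(b,c)$. Both matrices have the
same width~$N$. Extend $(a,c)$ to a surjection $A\colon\omega\to B^N$. By~\eqref{eq:sum}, $(b,c)$ has an extension
$A'\colon\omega\to B^N$ with $d_{w_k}(A)=d_{w_k}(A')$, that is, $A\sim_{\{w_k\}}A'$. As $\delta\in\gen{\{w_k\}}$, we
obtain $g$ from~\eqref{eq:onto}.

Define $a\equiv b$ iff $(a,c)\sim(b,c')$ for some constants $c,c'$. By~\eqref{eq:rep}, this is a system, witnessed by
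the~$G_k$. Let $k\ge2$ be at least the number from Theorem~\ref{thm:local}, and let $f\in G_k$. Then $f\equiv_kU$, hence
$f\equiv U$; say $(f,c)\sim(U,c')$.

Restricting to one row~$x$, we have $(f(x),c)\sim(x,c')$ and $f(x)\sim x$. One-row matrices are constant and can be
cancelled, so $c\sim c'$. It follows that $(f,c)\sim(U,c)$, and then $f\sim U$. This means that $f\in\Perm(D)$.

Thus $G_k=\Perm(D)$ for all sufficiently large~$k$. By \eqref{eq:rep} and Lemma~\ref{lem:canon}(iii), $D$ is
Galois-closed, and it is the closure of~$w_k$ for any such~$k$.
\end{proof}

\section{Finite sums}\label{sec:finite}

A master proto-coclone $D$ is \emph{closed under finite sums} if $\widehat{w^{+l}}\in D$ whenever $w\in D$ has arity $k+l$
and values in a commutative semiring. This is the necessary condition of \cite[Rem.~5.24]{jer}. We now compare it with
Theorem~\ref{thm:master}.

\subsection{Four or more elements}

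\begin{Thm}\label{thm:counter}
On every finite set with at least four elements, there is a master proto-coclone that is closed under finite sums, but is
not Galois-closed.
\end{Thm}
\begin{proof}
Write $B=(\F_2\times\F_2)\sqcup E$ and $K=\F_2\sqcup E$. Define $\kappa\colon B\to K$ and $\eta\colon B\to\F_2$ by
$\kappa(z,y)=z$, $\eta(z,y)=y$, and $\kappa(e)=e$, $\eta(e)=0$ for $e\in E$. We apply $\kappa$ to words and matrices
entrywise.

Let $T_i$ be the involution of~$K^n$ that exchanges $0$ and~$1$ in position~$i$, and fixes the words with a letter of~$E$
there. For $\Psi\colon K^n\to\F_2$, put $\partial_i\Psi=\Psi+\Psi\circ T_i$ and $\partial=\sum_i\partial_i$. The
$\partial_i$ commute and square to zero, hence $\partial^2=0$, as in Example~\ref{exm:cube}. Call $\Psi$ \emph{balanced}
at~$z$ if $\Psi(z)=\partial\Psi(z)$.

Let $g_\Psi$ be the map on~$B^n$ that, given~$x$, adds $\partial_i\Psi(\kappa x)$ to the second component of each
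$x_i\notin E$. We have $\kappa g_\Psi=\kappa$ and $g_\Psi g_{\Psi'}=g_{\Psi+\Psi'}$, so $g_\Psi$ is a permutation. Write
$a\simeq b$ if $b$ is obtained by permuting the columns of $g_\Psi\circ a$, for some $\Psi$ balanced at all rows
of~$\kappa a$. This is an equivalence relation compatible with pullbacks. It is also compatible with juxtaposition: use
the function $\Psi(z)+\Psi'(z')$. Let $D$ be the class of master weights that are constant on $\simeq$-classes. It
contains $\delta$ and~$\cst_1$, and is a master proto-coclone.

\medskip\noindent\emph{$D$ is closed under finite sums.} Let $w\in D$ have arity $k+l$ and values in a commutative
semiring, and let $a\simeq b$ be matrices of width~$n$ over~$k$. We may assume $b=g_\Psi\circ a$ with $\Psi$ as above. Let
$c$ consist of $m=2(k+l)$ copies of the letter $(0,0)$, and put $N=n+m$. We will show that $w^{+l}(a,c)=w^{+l}(b,c)$.

Fix $\zeta\colon l\to K^N$. We construct $\Psi'\colon K^N\to\F_2$, balanced at all rows of $\kappa(a,c)$ and of~$\zeta$,
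such that $g_{\Psi'}\circ(a,c)=(b,c)$. Join $z$ to $T_iz$ whenever these words differ. The components of this graph are
hypercubes. Being balanced at~$z$, and the action of $g_{\Psi'}$ on $\kappa^{-1}(z)$, depend only on the values of~$\Psi'$
at $z$ and its neighbours.

Put $\Psi'=0$ on the components that contain no row of $\kappa(a,c)$. The other components have dimension at least~$m$.
On them, start with $\Psi$, ignoring the last $m$ arguments, and declare the rows of $\kappa(a,c)$ treated. Now treat the
rows $z$ of~$\zeta$ one at a time. If $\Psi'$ is not balanced at~$z$, then $z$ differs from all the previously treated
points, of which there are fewer than $k+l$. Each of them is equal or adjacent to at most two neighbours of~$z$. So some
neighbour of~$z$ is neither equal nor adjacent to any of them. Changing $\Psi'$ at this neighbour makes it balanced
at~$z$, and affects nothing achieved earlier.

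The map $a'\mapsto g_{\Psi'}\circ a'$ permutes the matrices $a'\colon l\to B^N$ with $\kappa a'=\zeta$, and
\[((a,c);a')\simeq((b,c);g_{\Psi'}\circ a').\]
Summing over these $a'$, and then over~$\zeta$, gives $w^{+l}(a,c)=w^{+l}(b,c)$. Hence $\widehat{w^{+l}}\in D$.

\medskip\noindent\emph{$D$ is not Galois-closed.} Let $f\in\Perm(D)$ act on~$B^n$. Let $v$ be the weight that sends a
column over~$B^n$ to its $\simeq$-class. Since $\widehat v\in D$, we have $(U,c)\simeq(f,c)$ for some constant~$c$. Let
$\Psi$ witness this, and write $g_\Psi\circ(U,c)=(V,e)$ with $V$ of width~$n$.

The columns of $(V,e)$ that become constant under~$\kappa$ are exactly those of~$e$. As $(f,c)$ is a column permutation of
$(V,e)$, it follows that $e$ is a column permutation of~$c$, and $V$ of~$f$. For each $x\in B^n$, therefore,
\[\sum_{i\ge n}\partial_i\Psi(\kappa x,\kappa c)=\sum_j\eta(e_j(x))-\sum_j\eta(c_j)=0.\]
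Consequently, $\Psi_0(z)=\Psi(z,\kappa c)$ is balanced at every $z\in K^n$. Then
$\Psi_0=\partial\Psi_0=\partial^2\Psi_0=0$, so $V=g_{\Psi_0}=U$, and $f$ is a permutation of variables.

Thus $\Perm(D)$ preserves every master weight. However, $\eta\colon B\to(\F_2,+)$ is not in~$D$. Indeed, for $n=1$ the
characteristic function of~$0\in K$ is balanced at~$0$, and shows that the letters $(0,0)$ and $(0,1)$ are
$\simeq$-equivalent as $1\times1$ matrices.
\end{proof}

\subsection{Two elements}

Finite sums do suffice when there are enough complex-valued weights. The following lemma adapts the counting method of
Lov\'asz~\cite{lov}; see Young~\cite{young} for a closely related theorem on complex-weighted partition functions.

\begin{Lem}\label{lem:complex}
Let $D$ be a master proto-coclone closed under finite sums. If the homomorphisms $\bN_k\to(\C,\cdot)$ separate the points
of~$\bN_k$ for every~$k$, then $D$ is Galois-closed.
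\end{Lem}
\begin{proof}
Let $a\sim_Db$ be matrices of width~$n$ over~$k$. Let $c$ list each letter once, and put $N=n+|B|$ and $l=|B|^N$. The
complex-valued weights of arity $k+l$ in~$D$ form a monoid $W$ under pointwise multiplication.

For $w\in W$, we have $\widehat{w^{+l}}\in D$. Thus either $w^{+l}(c)=0$, or all diagonal values of $w^{+l}$ are nonzero
and $w^{+l}(a)=w^{+l}(b)$. In both cases,
\[\sum_{a'\colon l\to B^N}w((a,c);a')=\sum_{b'\colon l\to B^N}w((b,c);b').\]
Evaluation at a matrix is a homomorphism $W\to(\C,\cdot)$, and by assumption, inequivalent matrices give different
homomorphisms. Distinct homomorphisms are linearly independent by Dedekind's lemma. Hence for every $a'$ there is $b'$
such that $((a,c);a')\sim_D((b,c);b')$. Let $a'$ enumerate~$B^N$, and apply \eqref{eq:onto} and
Lemma~\ref{lem:canon}(iii).
\end{proof}

\begin{Thm}\label{thm:bool}
If $|B|\le2$, a master proto-coclone is Galois-closed iff it is closed under finite sums.
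\end{Thm}
\begin{proof}
Only sufficiency needs proof. Let $D$ be closed under finite sums, and write $\sim$ for~$\sim_D$. If $|B|=1$, each $\bN_k$
is an abelian group, and Lemma~\ref{lem:complex} applies. Let $B=\F_2$. Let $\bM$ be the quotient of~$\bN_2$ by the group
generated by the diagonal values, and $p,q\in\bM$ the images of the columns $(0;1)$ and $(1;0)$. Since $\delta\in D$, no
nonempty product of $p$'s and $q$'s equals~$1$.

\medskip\noindent\emph{Case 1: $p=p^iq^j$ with $i+j\ge2$.} Exchanging the rows gives $q=q^ip^j$, hence
$p=p^{i+j^2}q^{ij}$, and $p^2$ divides~$p$. Every column is a pullback of $(0;1)$. Therefore $x^2$ divides~$x$ for every
$x\in\bN_k$.

The divisors of such an $x$ form a submonoid $F$ whose complement is an ideal. If $x=x^2x'$, then $e=xx'$ is idempotent,
and $eF$ is an abelian group containing~$x$. For any character $\chi$ of this group, the map equal to $\chi(ez)$ for
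$z\in F$, and to~$0$ elsewhere, is a homomorphism. Taking $\chi=1$ separates $x$ from its non-divisors. If $x\ne y$ divide
each other, both lie in~$eF$, and a suitable $\chi$ separates them. So Lemma~\ref{lem:complex} applies.

\medskip\noindent\emph{Case 2: $p$ is not such a product.} By symmetry, neither is~$q$. Let $a\sim b$ have width~$n$ and
$k\ge1$ rows. Sum $w_{k+l}$ in $\N[\bN_{k+l}]$ over $l=2^n$ variables. We obtain a constant~$c$ and a matrix $V$ over~$B^n$
such that $((a,c);(U,c))\sim((b,c);V)$. In particular, $V\sim(U,c)$ and $V\circ a=(b,c)$.

The map $V$ is injective, and by the case assumption, it takes edges of the Boolean cube to edges. Opposite edges of a
$4$-cycle are parallel, so $V$ takes parallel edges to parallel edges. Hence
\[V(x)=\sigma(x+s,c')\]
for some $s\in\F_2^n$, constant~$c'$, and permutation of variables~$\sigma$. We verify the hypothesis of
Lemma~\ref{lem:canon}(iii).

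Suppose $p=q$. Then there is $\varepsilon\in\bN_1$ such that complementing the column $(0;1)$ multiplies its weight by the
image of~$\varepsilon$. By pulling back, the same holds for every column over every finite set. The permutation
$f(x,y)=\sigma(x+s,y+c+c')$ thus multiplies the weight $w_X$ of every matrix by a fixed power~$\varepsilon^j$. It maps
$(a,c)$ to $(b,c)$, and comparing a single row gives $\varepsilon^j=1$. So $f\in\Perm(D)$.

Suppose $p\ne q$. Restricting $V\sim(U,c)$ to the rows $0$ and~$e_i$ shows that $s_i=0$. Hence $s=0$ and $c\sim c'$. Sum
the binary weight $B^2\to\bM\sset\N[\bM]$ over its second variable, obtaining $v(0)=1+p$ and $v(1)=1+q$. As
$\widehat v\in D$, we have $v(c,d)=v(c',d)$ for some constant~$d$. The coefficient of~$p$ in the value of $v$ on a word is
the number of zeros in that word. Thus $c'$ is a permutation of~$c$, and a permutation of variables maps $(a,c)$ to
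$(b,c)$.
\end{proof}

\section{Conclusion}\label{sec:concl}

Together with the results of~\cite{jer} on the side of operations, we now have intrinsic descriptions of the closed
classes on both sides of the dualities for total operations and for permutations on any base set, and for reversible gate
classes on any finite set. In each case, the missing condition is summation over infinitely many variables. For total
operations and permutations, this becomes necessary only on uncountable sets. With ancillas, it is necessary already on
four elements, since the number of points to be inspected grows with the number of ancillas.

Two questions remain. We have not determined whether finite sums suffice when $|B|=3$; this does not affect
Theorem~\ref{thm:master}, which holds for every finite~$B$. Also, the use of Higman's lemma gives no bound on the arity of
the weight that generates a closed class, and it would be interesting to know when such a bound can be computed.

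\end{document}
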